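\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cC}{\mathcal C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cT}{\mathcal T}
\newcommand{\cJ}{\mathcal J}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[The conic wave in semilinear diffraction]{The conic wave in semilinear diffraction by a convex obstacle}
\author{Claude}
\date{Autonomous unpublished manuscript}

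\begin{abstract}
Melrose, S\'a Barreto and Zworski proved that when a conormal solution of a semilinear wave equation grazes a convex obstacle, new singularities can occur only on the characteristic half-cone over the glancing set. We show that they do occur. For any strictly convex obstacle in $\R^n$ and any smooth nonlinearity whose quadratic part does not vanish at the glancing set, a plane wave with a generic conormal profile produces a solution that is singular on the whole half-cone. For analytic nonlinearities we obtain explicit examples with the profile $s_+^m$. We also find the exact strength of the new wave in the quadratic response: apart from finitely many orders, an incident wave of Sobolev order $\alpha$ produces a conic wave of order $6\alpha+4$.
\end{abstract}
\maketitle

\section{Introduction}
Let $\cO\subset\R^n$, $n\ge2$, be a compact convex set whose boundary is smooth and has positive principal curvatures. We write $X$ for the closure of $\R^n\setminus\cO$, $M=\R\times X$, and $\nu$ for the unit normal of $\p\cO$ pointing into $X$. With $\Box=\p_t^2-\Delta$ and a fixed unit vector $\omega$, we study the mixed problem
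\begin{equation}\label{eq}
\begin{gathered}
\Box u=f(t,x,u)\ \text{ in }M,\qquad u=0\ \text{ on }\p M,\\
u=F(t-x\cdot\omega)\ \text{ for }t\ll0.
\end{gathered}
\end{equation}
The function $f$ is real and smooth, has compact support in $(t,x)$, and satisfies $f(t,x,0)=0$. The profile $F(s)$ is supported in $[0,1]$ and is conormal at $s=0$. The basic example equals $s_+^m$ near $s=0$.

When $f=0$, the singularities stay on the incident front $\Sigma_{\rm in}=\{t=x\cdot\omega\}$ and the reflected front
\[
\Sigma_{\rm re}=\{(x\cdot\omega+l,\ x+l(\omega-2(\omega\cdot\nu)\nu)):\ x\in\p\cO,\ \omega\cdot\nu(x)\le0,\ l\ge0\}.
\]
The incident front grazes the obstacle over $\gamma=\{x\in\p\cO:\omega\cdot\nu(x)=0\}$, that is, at the glancing set $\Gamma=\{(x\cdot\omega,x):x\in\gamma\}$. The light rays that leave $\Gamma$ orthogonally and enter the exterior sweep out the half-cone
\[
\begin{split}
S_+=\{p_0+l(1,\theta):\ &p_0=(t_0,x_0)\in\Gamma,\ l>0,\ |\theta|=1,\\
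&\theta\cdot\nu(x_0)>0,\ \theta-\omega\perp T_{x_0}\gamma\}.
\end{split}
\]
For $n=2$, the set $\Gamma$ consists of two points, and each of them emits half of a circular wave. The linear solution is smooth near $S_+$.

In the interior, two transversal conormal waves create no new singularity, by Bony \cite{Bo} and Melrose--Ritter \cite{MR}. Three waves do, see Rauch--Reed \cite{RR} and S\'a Barreto--Wang \cite{SW}. A conormal wave that reflects transversally creates none, by Beals--M\'etivier \cite{BM}. The grazing case is the subject of the memoir of Melrose, S\'a Barreto and Zworski \cite{MSZ}. They proved that the only possible new singularities of a bounded solution lie on the half-cone over the glancing set. This is an upper bound, and to our knowledge it has remained undecided whether the half-cone carries any singularity at all. New singularities have been exhibited in two related geometries without boundary, by Zworski \cite{Zw} for a cusp meeting a plane and by Joshi--S\'a Barreto \cite{JS} for the swallowtail. The recent work of Wang and Williams \cite{WW1,WW2} on grazing rays concerns the transport of oscillations, and not the half-cone.

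Here we show that the half-cone is singular. Put $a=\frac12\p_u^2f(t,x,0)$, and let $S_+^a$ be the union of the rays of $S_+$ that start at points where $a\ne0$. Throughout, $m\ge n+3$.
\begin{enumerate}
\item Let $f=au^2+O(u^3)$ and let $F=s_+^m$ near $0$, with $m$ outside a finite set. Along each ray of $S_+^a$, the quadratic term of the small amplitude expansion is microlocally in $H^\alpha$ exactly when $\alpha<6m+7$ (Theorem \ref{main}).
\item If moreover $f$ is analytic in $u$, the solution with profile $\eps F$ is singular at every point of $S_+^a$, for all small $\eps$ outside a set of Hausdorff dimension zero (Theorem \ref{analytic}).
\item For every smooth $f$ and a generic conormal profile of order $m$, the solution fails to be in $H^\alpha$ near every point of $S_+^a$, for all $\alpha>6m+7$ (Theorem \ref{generic}).
\end{enumerate}
Thus the half-cone cannot be removed from the theorem of \cite{MSZ}, for any obstacle and in any dimension. The wave $s_+^m$ has Sobolev order $m+\frac12$, so the new wave has about six times the regularity of the incident one. This is far beyond the factors two and three reached by the general propagation theorems for nonsmooth solutions \cite{DW,Be}. We do not exclude the exceptional orders and amplitudes in (1) and (2), and we prove the positive regularity statement only for the quadratic term.

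The starting point is an idea of de Hoop, Uhlmann and Wang \cite{HUW}. They showed that two waves suffice to create a conic wave if they meet on an interface where the nonlinear coefficient is singular. The coefficient supplies the missing third factor, and the new wave is found in the quadratic term of the expansion in the amplitude, following the method of \cite{KLU}. We let the boundary be the third factor. Their product formula for conormal symbols is not available, because the incident and reflected fronts are tangent and the reflected wave is not conormal at $\Gamma$. Instead we remove the quadratic term in the interior by a normal form in the spirit of Shatah \cite{Sh}, combined with a boundary commutator identity of the kind used by G\'erard and Leichtnam \cite{GL}. What remains is a source on $\p M$ that is quadratic in the normal derivative of the linear wave, a form of radiation pressure. We compute it from the corrected Kirchhoff approximation of Melrose and Taylor \cite{MT}.

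The factor six has a simple origin. At frequency $\tau$, the pressure passes from light to shadow over a distance $\tau^{-1/3}$ along the boundary. Two such frequencies therefore radiate in all directions when their difference is of size $\tau^{1/3}$. This is a boundary version of the difference frequency generation familiar from nonlinear acoustics \cite{We}.

Section \ref{linear} collects the facts about linear diffraction, and Section \ref{wellposed} constructs the nonlinear solutions. The quadratic response is computed in Section \ref{response}. Section \ref{finite} passes to solutions of finite amplitude, and Section \ref{inverse} gives an application to an inverse problem.

\section{The linear equation and diffracted plane waves}\label{linear}
Let $k$ be the least integer greater than $(n+1)/2$, so that $m\ge2k$. Let $\cI^m$ be the Fr\'echet space of real functions $F$, supported in $[0,1]$ and smooth on $(0,\infty)$, with the seminorms $\sup_{s>0}s^{j-m}|F^{(j)}(s)|$, $j\ge0$. Then $\hat F(\tau)=\int e^{-i\tau s}F(s)\,ds$ is a symbol of order $-m-1$. We call $F\in\cI^m$ \emph{classical} if $F=s_+^mF_0$ with $F_0$ smooth and $F_0(0)\ne0$. In that case
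\begin{equation}\label{classical}
|\hat F(\tau)|^2=c_F|\tau|^{-2m-2}+O(|\tau|^{-2m-3}),\qquad c_F>0.
\end{equation}

Let $P=\Box+V$ with $V\in C_0^\infty(M)$ real. Functions in $C_0^\infty(M)$ need not vanish on $\p M$. We use the following form of the linear theory, see \cite[Section 24.1]{Ho} and \cite{LLT}. Suppose that $j\ge0$ and that $h\in H^j_\loc(M)$ and $h_0\in H_\loc^{j+1}(\p M)$ vanish for $t\ll0$. Then $Pu=h$, $u|_{\p M}=h_0$ has a unique solution $u\in H_\loc^{j+1}(M)$ vanishing for $t\ll0$, and $\p_\nu u\in L^2_\loc(\p M)$. Both depend continuously on the data. For $V=0$ and $h_0=0$ we write $u=Qh$. For $F\in\cI^m$, define $v$ and $g$ by
\begin{equation}\label{lin}
Pv=0,\quad v|_{\p M}=0,\quad v=F(t-x\cdot\omega)\text{ for }t\ll0,\qquad g=\p_\nu v|_{\p M}.
\end{equation}
As $m\ge5$, we have $v\in H^5_\loc(M)$.

\begin{lemma}\label{wf}
The solution $v$ has the following properties.
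\begin{enumerate}
\item It vanishes for $t<x\cdot\omega$ and is smooth near every point of $S_+$.
\item Over $p_0\in\Gamma$, its boundary wave front set contains only multiples of the restriction of $dt-\omega\cdot dx$ to $\p M$.
\end{enumerate}
\end{lemma}
\begin{proof}
The vanishing is finite speed of propagation. By \cite[Theorem 24.5.3]{Ho}, the singularities lie on the incident rays of $\Sigma_{\rm in}$ and their reflections. A reflected ray never returns to $\cO$, which gives (2).

Let $(t_1,x_1)=p_0+l(1,\theta)\in S_+$. Then $t_1-x_1\cdot\omega=l(1-\theta\cdot\omega)>0$, so this point is not on $\Sigma_{\rm in}$. Suppose it lies on the ray reflected at $x'$. The convex function $h(x)=x\cdot\omega+|x_1-x|$ has gradient $2(\omega\cdot\nu)\nu$ at $x'$, where $\omega\cdot\nu\le0$. Hence $x'$ minimizes $h$ over $\cO$. Since $h(x_0)=t_1=h(x')$, so does $x_0$, and $\nabla h(x_0)=\omega-\theta$ is normal to $\p\cO$. As $\omega\cdot\nu(x_0)=0$ and $|\theta|=1$, this forces $\theta=\omega$, contrary to $\theta\cdot\nu(x_0)>0$.
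\end{proof}

By the closed graph theorem, the smoothness statements drawn from this lemma hold with bounds that are uniform for $F$ in bounded subsets of $\cI^m$. The same uniformity will be understood in all estimates below.

We need the following description of the normal derivative, from \cite[Section 9]{MT}; see also \cite[Theorem 5.1]{DGS}.

\begin{theorem}[Melrose--Taylor]\label{mt}
Let $U(x,\lambda)$ be the sum of $e^{i\lambda x\cdot\omega}$ and an outgoing solution of the Helmholtz equation in $X$, with $U=0$ on $\p\cO$. In a neighborhood of $\gamma$, as $\lambda\to+\infty$,
\[
e^{-i\lambda x\cdot\omega}\p_\nu U\sim\sum_{j,l\ge0}\lambda^{\frac23-\frac23j-l}\,b_{jl}(x)\,\Psi^{(j)}(\lambda^{\frac13}Z(x)).
\]
For every $N$, sufficiently long partial sums have error $O(\lambda^{-N})$ in $C^N$. The $b_{jl}$ are smooth, $Z$ is a smooth positive multiple of $-\omega\cdot\nu$, and
\[
\Psi(z)=e^{-iz^3/3}\int_\R\frac{e^{-iz\xi}}{\Ai(e^{2\pi i/3}\xi)}\,d\xi
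\]
is Fock's function. It is smooth and decays exponentially with all derivatives as $z\to-\infty$. As $z\to+\infty$ it has an expansion $c_0z+c_1z^{-2}+\cdots$, with $c_0\ne0$, which can be differentiated.
\end{theorem}

Where $Z>0$, the leading term must agree with the value $2i\lambda\,\omega\cdot\nu$ given by geometrical optics. Since $\omega\cdot\nu$ has a simple zero on $\gamma$, it follows that $b_{00}\ne0$ on $\gamma$.

Near $p_0\in\Gamma$ we use coordinates $y=(s,z,y')$ on $\p M$, centered at $p_0$. Here $s=t-x\cdot\omega$, $z=Z(x)$, and $y'=y'(x)\in\R^{n-2}$, so that $\Gamma=\{s=z=0\}$. Let $\cK^\mu$ consist of the functions $K(y,\tau)$, supported for $y$ in a fixed compact subset of the chart, such that
\[
|\p_{s,y'}^\iota\p_z^jK(y,\tau)|\le C_{\iota j}\la\tau\ra^{\mu+\frac j3}\big\la\la\tau\ra^{\frac13}z\big\ra^{1-j}
\]
for all $\iota$ and $j$. We write $[K]=\int e^{i\tau s}K(y,\tau)\,d\tau$. Put
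\[
K^0(y,\tau)=|\tau|^{\frac23}b_{00}\Psi(|\tau|^{\frac13}z)\quad\text{for }\tau\le-1,\qquad K^0(y,-\tau)=\overline{K^0(y,\tau)},
\]
with a smooth cutoff near $\tau=0$.

Let $V=0$. By the limiting absorption principle, the Fourier transform of $v$ in $t$ is $\hat F(\tau)U(x,-\tau)$ for $\tau<0$. The part of $v$ with bounded time frequency is smooth, by elliptic regularity. For a cutoff $\chi_1$ in the chart, Theorem \ref{mt} therefore gives
\begin{equation}\label{current}
\chi_1g=[K],\qquad K\in\cK^{-m-\frac13},\qquad K-\tfrac1{2\pi}\chi_1\hat FK^0\in\cK^{-m-1}.
\end{equation}

The strength of the conic wave will be a moment of the Fourier transform of $G=|\Psi|^2$.

\begin{lemma}\label{fock}
The following statements hold.
\begin{enumerate}
\item The function $\zeta^3\hat G(\zeta)$, $\zeta\ne0$, extends to a continuous, rapidly decreasing function on $\R$ that is nonzero at $0$.
\item The function $\mathcal M(\kappa)=\int_0^\infty\zeta^\kappa\hat G(-\zeta)\,d\zeta$ has finitely many zeros in $[3,\infty)$.
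\end{enumerate}
\end{lemma}
\begin{proof}
(1). The function $G'''$ and all its derivatives are integrable, and $\int G'''=2|c_0|^2$.

(2). By (1), $\mathcal M$ is holomorphic for $\re\kappa>2$. It is enough to show that $\mathcal M(\kappa)\ne0$ for large real $\kappa$. Put $A_\pm(\xi)=\Ai(e^{\pm2\pi i/3}\xi)$. The zeros of $A_-$ are simple and have the form $\xi_j=d_je^{-i\pi/3}$ with $0<d_1<d_2<\cdots$. Those of $A_+$ are their conjugates. The asymptotics of $\Ai$ give, for large $|\xi|$ and constants $c_\pm\ne0$,
\[
\begin{aligned}
A_+(\xi)^{-1}&\sim c_+\xi^{\frac14}e^{-\frac23\xi^{3/2}},&&-\tfrac{4\pi}3\le\arg\xi\le\tfrac\pi6,\\
A_-(\xi)^{-1}&\sim c_-\xi^{\frac14}e^{\frac23\xi^{3/2}},&&-\pi\le\arg\xi\le-\tfrac{5\pi}{12}.
\end{aligned}
\]
Also, $1/A_-$ decays faster than exponentially as $\re\xi\to+\infty$ in horizontal strips.

For small $\delta>0$, the function $1/A_+(\xi+i\delta)$ is Schwartz, with Fourier transform $e^{-\delta z+iz^3/3}\Psi(z)$. Thus
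\[
\int e^{i\zeta z-2\delta z}G(z)\,dz=2\pi\int_{\im\xi=-\delta}\frac{d\xi}{A_+(\xi+\zeta+2i\delta)A_-(\xi)}.
\]
Fix $d\in(d_1,d_2)$, put $\xi_*=de^{-i\pi/3}$, and let $\zeta\ge1$. At infinity in the quadrant $\re\xi\le d/2$, $\im\xi\le-\delta$, the integrand is $O(e^{-c|\xi|^{1/2}})$ for some $c>0$. We move the contour to the union of the half-lines $\xi_*-i\R_+$ and $\xi_*+\R_+$, crossing only the pole $\xi_1$, and let $\delta\to0$. On the vertical half-line,
\[
\tfrac23\re\big((\xi+\zeta)^{\frac32}-\xi^{\frac32}\big)=\int_0^\zeta\re(\xi+x)^{\frac12}dx\ge\tfrac23(\zeta+\tfrac d2)^{\frac32}+c|\xi|^{\frac12}-C.
\]
Here we used $\re(\xi+x)^{1/2}\ge|\xi/2|^{1/2}$ for $x\le1$, and $\re(\xi+x)^{1/2}\ge(x+d/2)^{1/2}$ for $x\ge1$. So this half-line contributes $O(\zeta^{1/4}e^{-\frac23(\zeta+d/2)^{3/2}})$, and the decay of $1/A_-$ gives the same bound for the horizontal one. The residue is a nonzero multiple of $1/A_+(\zeta+\xi_1)$, and it dominates because $\re\xi_1<d/2$. Hence
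\[
\hat G(-\zeta)=c\,\zeta^{\frac14}\exp\big(-\tfrac23\zeta^{\frac32}-\xi_1\zeta^{\frac12}\big)(1+o(1)),\qquad\zeta\to+\infty,\quad c\ne0.
\]

With $\zeta=x^2$, the part of $\mathcal M(\kappa)$ where $x\ge1$ is a nonzero constant times
\[
\int_1^\infty e^{\Phi(x)}e^{-ix\im\xi_1}(1+o(1))\,dx,\qquad\Phi(x)=(2\kappa+\tfrac32)\log x-\tfrac23x^3-x\re\xi_1,
\]
where $o(1)$ refers to $x\to\infty$. The remaining part is bounded. We have $\Phi''\le-c\kappa^{1/3}$, and $\Phi$ has its maximum at a point $x_\kappa\sim\kappa^{1/3}$. So the measure $e^\Phi dx$, whose mass tends to infinity, concentrates within distance $o(1)$ of $x_\kappa$. There the other factors are asymptotically constant and of modulus one. Thus $|\mathcal M(\kappa)|\to\infty$.
\end{proof}

We denote by $\mathcal E$ the finite set of $m\ge n+3$ for which $\mathcal M(6m+5)=0$. It does not depend on the obstacle.

\section{Well-posedness of the mixed problem}\label{wellposed}
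We call $f$ \emph{analytic} if, for some $c>0$, it extends smoothly to $M\times\{u\in\mathbb C:|u|<c\}$ and is holomorphic in $u$ there.

\begin{prop}\label{wp}
Let $\mathcal U$ be the set of real $F\in H^k(\R)$, supported in $[0,1]$, for which \eqref{eq} has a solution $u_F\in H^k_\loc(M)$.
\begin{enumerate}
\item $\mathcal U$ is an open neighborhood of $0$, the solution is unique, and $F\mapsto u_F$ is a smooth map into $H^k_\loc(M)$.
\item If $F\in\mathcal U$ is smooth, then so is $u_F$.
\item If $f$ is analytic, then $\eps\mapsto u_{\eps F}$ extends holomorphically to a disc $|\eps|<\eps_0$, with values in $H^k_\loc(M)$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $v$ solve \eqref{lin} with $V=0$, and let $D\subset M$ be a bounded cylinder containing the $(t,x)$-support of $f$. The problem is equivalent to the equation $u=v+Qf(\cdot,u)$ in $H^k(D)$, and this formula then defines $u$ on $M$. Since $k>(n+1)/2$, the map $u\mapsto f(\cdot,u)$ is smooth on $H^k(D)$, and it is holomorphic near $0$ when $f$ is analytic. The operator $Q\,\p_uf(\cdot,u)$ is compact, as $Q$ gains a derivative. The energy estimate for the wave equation with a bounded potential shows that $I-Q\,\p_uf(\cdot,u)$ is injective, hence invertible. It also gives uniqueness. Now (1) and (3) follow from the implicit function theorem, and (2) by iterating the gain of one derivative.
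\end{proof}

In particular, if $f=au^2+O(u^3)$ and $F\in\cI^m$, then
\begin{equation}\label{expansion}
u_{\eps F}=\eps v+\eps^2w+O(\eps^3),\qquad w=Q(av^2).
\end{equation}

\section{The quadratic response}\label{response}
In this section $V$ and $a$ are arbitrary real functions in $C_0^\infty(M)$. The potential will be needed only for Theorem \ref{generic}. Let $v$ solve \eqref{lin}, and let $w$ solve
\[
Pw=av^2,\qquad w|_{\p M}=0,\qquad w=0\text{ for }t\ll0.
\]
Then $w=0$ for $t<x\cdot\omega$. Fix $p_1=(t_1,x_1)=p_0+l_1(1,\theta)\in S_+$ and a small ball $U_1$ centered at $p_1$.

The restriction of $dt-\theta\cdot dx$ to $T_{p_0}\p M$ annihilates $T_{p_0}\Gamma$. So it has the form $\eta_0=(1,\beta_0,0)$ in the coordinates $y$. Evaluating it on $(1,\omega)$ gives $\beta_0\,dZ(\omega)=1-\theta\cdot\omega$. Since $dZ(\omega)<0$, we have $\beta_0<0$. We write
\[
\eta=(\sigma,\beta\sigma,\eta'),\qquad\sigma\ge1,
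\]
for the points of a small conic neighborhood $\cC$ of $\eta_0$.

\subsection{Test waves}
Since $\theta\cdot\nu>0$, the covector $\eta_0$ is hyperbolic. Near $p_0$ the eikonal equation has two solutions $\psi_\pm(p,\eta)$, homogeneous of degree one in $\eta$, with $\psi_\pm=y\cdot\eta$ on $\p M$. On the boundary,
\[
d\psi_\pm=\sigma(dt-\theta_\pm\cdot dx),\qquad\theta_-=\theta_+-2(\theta_+\cdot\nu)\nu,
\]
where $\theta_+(y,\eta)$ is a unit vector equal to $\theta$ at $(p_0,\eta_0)$.

Let $U_0$ be a small neighborhood of $p_0$ in $M$. It is fixed in the proof of Proposition \ref{normal}, in terms of the geometry alone. Take $\chi_0\in C_0^\infty(U_0)$ equal to $1$ near $p_0$, and $0\le\chi\in C_0^\infty(\p M)$ with $\chi(p_0)=1$. The next lemma is the usual construction for a transversal reflection.

\begin{lemma}\label{test}
If $\supp\chi$ and $\cC$ are small enough, there are $W_\eta\in C^\infty(M)$, $\eta\in\cC$, vanishing on $\p M$ and outside a fixed compact set, with these properties.
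\begin{enumerate}
\item On $\supp\chi_0$ we have $W_\eta=b_+e^{-i\psi_+}-b_-e^{-i\psi_-}$, where the $b_\pm$ are bounded in $C^\infty$ and equal $\chi$ on $\p M$. Moreover,
\[
\int(1-\chi_0)av^2W_\eta\,dt\,dx=O(\sigma^{-\infty}).
\]
\item There are $\phi_\eta\in C_0^\infty(U_1)$ such that, with $\cT u(\eta)=\int u\phi_\eta\,dt\,dx$,
\begin{equation}\label{pairing}
I(\eta):=\int av^2W_\eta\,dt\,dx=\cT w(\eta)+O(\sigma^{-\infty}).
\end{equation}
\item For $\alpha\ge0$, we have $\|\sigma^{\alpha-1}\cT u\|_{L^2(\cC)}\le C_\alpha\|u\|_{H^\alpha(U_1)}$.
\item Let $V=0$ and let $\Box u$ be smooth in $U_1$. Then $u$ is microlocally in $H^\alpha$ at $(p_1,dt-\theta\cdot dx)$ if and only if $\sigma^{\alpha-1}\cT u\in L^2(\cC)$ for all sufficiently small choices of $\supp\chi$ and $\cC$.
\end{enumerate}
\end{lemma}
\begin{proof}
Solve the transport equations for $P$ with initial value $\chi$. This gives symbols $b_\pm$ of order zero, supported on the rays of $\psi_\pm$ through $\supp\chi$, such that $P(b_\pm e^{-i\psi_\pm})=O(\sigma^{-\infty})$ near $\overline{U_0}$.

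The second beam runs into the past along $p_0-l(1,\theta_-)$, where $t-x\cdot\omega=-l(1-\theta\cdot\omega)<0$. We cut it off there, outside $\supp\chi_0$.

The first beam runs along the ray to $p_1$, which stays off the obstacle by convexity. Extend $V$ to $\R^{1+n}$. From a time $t_2$ at which the beam has left $\supp\chi_0$, continue it by the solution $W$ of $PW=0$ with the same Cauchy data. The two differ by $O(\sigma^{-\infty})$ near $t_2$ and can be patched. By propagation of singularities with a large parameter, $W=O(\sigma^{-\infty})$ outside a tube around the ray. The tube is as thin as we please if $\supp\chi$ and $\cC$ are small. We cut $W$ off to this tube, and multiply it by a function $\vartheta(t)$ that drops from $1$ to $0$ while the tube is inside $U_1$. This defines $W_\eta$, and we put $\phi_\eta=[P,\vartheta]W$.

By Lemma \ref{wf}, $(1-\chi_0)av^2$ is smooth near the support of $W_\eta$. As $W_\eta=O(\sigma^{-N})$ in $H^{-N}$ there for every $N$, we get (1). Green's formula gives $I=\int wPW_\eta$. This is (2), because $w$ vanishes where the second beam was cut off.

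The rays are transversal to $\p M$ and to $\{t=t_2\}$. So $W_\eta(t_2,x)$ and $\p_tW_\eta(t_2,x)$ define Fourier integral operators of orders $0$ and $1$, associated with a canonical graph. Their Sobolev continuity and the energy estimates for $P$ give
\[
\Big\|\int_\cC\phi_\eta h(\eta)\,d\eta\Big\|_{L^2_tH_x^{-\alpha}}\le C\|\sigma^{1-\alpha}h\|_{L^2(\cC)}.
\]
This is dual to (3).

In the situation of (4), the Wronskian $\int(W\p_tu-u\p_tW)\,dx$ is independent of $t$ near $t_1$, up to $O(\sigma^{-\infty})$. To the same accuracy, $\cT u$ equals its value at $t_1$, which is $\int W(\p_tu+i|D_x|u)\,dx$ after localizing $u$. This is the Fourier transform of a Fourier integral operator of order zero applied to the positive frequency component of $u$ at time $t_1$. The operator is elliptic at the covector determined by the ray, and is microlocally supported in a small neighborhood of it. This proves (4).
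\end{proof}

\subsection{Reduction to the boundary}
Let $r$ be the distance to $\cO$. Extend $y$ to be constant along the normals, and write $dt\,dx=J\,dr\,dy$. We now show that only the boundary contributes to $I(\eta)$. Below, $\Psi^\mu$ denotes the pseudodifferential operators of order $\mu$ in $y$.

\begin{prop}\label{normal}
For every $N$ there are operators $B_\eta=B^0_\eta+\sigma^{-1}B^1_\eta$ on $\p M$, independent of $F$, such that
\begin{equation}\label{boundary}
I(\eta)=-\frac i\sigma\int_{\p M}e^{-iy\cdot\eta}(B_\eta g)\,g\,dy+O(\sigma^{-N}).
\end{equation}
The families $B_\eta^0$ and $B_\eta^1$ are bounded in $\Psi^{-2}$ and have kernels supported near $(p_0,p_0)$. The principal symbol of $B^0_\eta$ at $(y,\tau\,ds)$ is $\tau^{-2}c(y,\eta)$, where $c(\cdot,\eta)$ is bounded in $C^\infty$ and
\begin{equation}\label{symbol}
c=J\chi a\,\frac{\theta_+\cdot\nu}{(1-\theta_+\cdot\omega)^2}\quad\text{on }\Gamma.
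\end{equation}
\end{prop}
\begin{proof}
We have $J^{1/2}PJ^{-1/2}=D_r^2-R$, where $R=R(r,y,D_y)$ is a symmetric second order operator with real coefficients. Let $\rho(r,y,\xi)$ be its principal symbol. In this proof we write $P$ and $v$ for $D_r^2-R$ and $J^{1/2}v$. By Lemma \ref{test}(1), it suffices to compute
\[
I_\pm=\int e^{-i\psi}b\,v^2\,dr\,dy,\qquad\psi=\psi_\pm,\quad b=\chi_0ab_\pm.
\]

\emph{Step 1: microlocalization.} By the eikonal equation,
\[
e^{i\psi}Pe^{-i\psi}=P-\sigma L,
\]
where $L$ is a first order differential operator with coefficients bounded in $C^\infty$. Write its principal symbol as $\ell_1\xi_r+\ell_0(r,y,\xi)$. On $\p M$, in Cartesian coordinates, this symbol is $-2(\xi_t+\theta_\pm\cdot\xi_x)$. Therefore on $\Gamma$, at $\xi=\tau\,ds$,
\begin{equation}\label{ell}
\rho=0,\qquad\ell_0=-2\tau(1-\theta_+\cdot\omega)\ne0,\qquad\ell_1=\mp2\,\theta_+\cdot\nu.
\end{equation}
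Choose a closed conic neighborhood $\Xi=-\Xi$ of $\pm ds$, and then $U_0$ and $\cC$, so that
\[
\ell_0^2-\ell_1^2\rho\ne0\ \text{ on }U_0\times\Xi,\qquad d_y\psi\notin\Xi\ \text{ on }U_0.
\]

Let $\Pi=\pi(D_y)$, where $\pi$ is a symbol of order zero, supported in $\Xi$ and equal to $1$ for large $\xi$ in a smaller conic neighborhood of $\pm ds$. The boundary wave front set is closed and $\p M$ is noncharacteristic. So after shrinking $U_0$, Lemma \ref{wf}(2) implies that $(1-\Pi)\chi_1v$ is smooth for every $\chi_1\in C_0^\infty(U_0)$; see \cite[Section 18.3]{Ho}. It follows that
\begin{equation}\label{negligible}
\int e^{-i\psi}h\,v\,dr\,dy=O(\sigma^{-\infty})
\end{equation}
whenever $h$ is supported in a fixed compact subset of $U_0$ and each $\p_y^\iota h$ is bounded in $L^2$. Indeed, $\Pi^t(e^{-i\psi}h)=O(\sigma^{-\infty})$ because $d_y\psi\notin\Xi$, and the smooth part of $v$ is handled by integration by parts in $y$.

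\emph{Step 2: the normal form.} Let $\cA^\mu$ consist of the operators $A=A'+A''D_r$, where $A'\in\Psi^\mu$ and $A''\in\Psi^{\mu-1}$ depend smoothly on $r$, have kernels compactly supported in $U_0$, and have microsupport in $\Xi$. Using $D_r^2v=Rv$, we can write
\[
LAv=(\mathcal LA)v,\qquad PAv=[P,A]v=(\mathcal PA)v
\]
with $\mathcal LA,\ \mathcal PA\in\cA^{\mu+1}$. For the second operator this follows from
\[
\begin{aligned}
{}[P,A']&=2(D_rA')D_r+(D_r^2A')-[R,A'],\\
[P,A''D_r]&=2(D_rA'')D_r^2+\big((D_r^2A'')-[R,A'']\big)D_r+A''(D_rR),
\end{aligned}
\]
in which parentheses denote differentiation of an operator with respect to $r$. On principal symbols, $\mathcal L$ acts by
\[
(a',a'')\mapsto(\ell_0a'+\ell_1\rho a'',\ \ell_1a'+\ell_0a'').
\]
The determinant is $\ell_0^2-\ell_1^2\rho\ne0$. So for $E\in\cA^0$, the equation $\mathcal LA=E$ can be solved modulo $\cA^{-\infty}$, by successive approximation of symbols, with $A\in\cA^{-1}$.

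Take $\chi_1\in C_0^\infty(U_0)$ equal to $1$ near $\supp\chi_0$. Define $A_j\in\cA^{-1}$ by
\[
\mathcal LA_0=b\,\Pi\chi_1,\qquad\mathcal LA_{j+1}=\mathcal PA_j\pmod{\cA^{-\infty}},
\]
and put $A=\sum_{j<N}\sigma^{-j-1}A_j$. Each $A_j$ is bounded in $\cA^{-1}$ as $\eta$ varies. The function $Y=e^{-i\psi}Av$ satisfies
\[
PY=e^{-i\psi}(\mathcal PA-\sigma\mathcal LA)v=e^{-i\psi}\big(-bv+h+\sigma^{-N}(\mathcal PA_{N-1})v\big),
\]
with $h$ as in \eqref{negligible}.

\emph{Step 3: the boundary term.} Since $Pv=0$ and $v|_{\p M}=0$, Green's formula gives $\int(PY)v\,dr\,dy=-\int_{\p M}Y\p_rv\,dy$. Also $Y=-ie^{-iy\cdot\eta}A''\p_rv$ on $\p M$. Hence
\[
I_\pm=-i\int_{\p M}e^{-iy\cdot\eta}(A_\pm''\p_rv)\,\p_rv\,dy+O(\sigma^{-N}).
\]
This is \eqref{boundary} with $B_\eta=\sigma J^{1/2}(A''_+-A''_-)J^{1/2}$. The principal symbol of $A_0''$ is $-\ell_1b\pi/(\ell_0^2-\ell_1^2\rho)$, which is even in $\xi$ where $\pi=1$. By \eqref{ell}, its value on $\Gamma$ at $\tau\,ds$ is
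\[
\pm\frac{\chi a\,\theta_+\cdot\nu}{2\tau^2(1-\theta_+\cdot\omega)^2}.
\]
Taking the difference of the two signs gives \eqref{symbol}.
\end{proof}

\subsection{Singularities of the boundary source}
We first estimate products of distributions of the type \eqref{current}.

\begin{lemma}\label{product}
Let $K_i\in\cK^{\mu_i}$ with $\mu_i<-2$, $i=1,2$, and put $\mu=\mu_1+\mu_2$. For $\eta\in\cC$ and every $N$,
\[
\Big|\int e^{-iy\cdot\eta}[K_1][K_2]\,dy\Big|\le C_N\,\sigma^{3\mu+2}\la\eta'\ra^{-N}.
\]
\end{lemma}
\begin{proof}
The integral equals
\begin{equation}\label{double}
\iint\Big(\int e^{i(\tau+\tau'-\sigma)s-i\beta\sigma z-iy'\cdot\eta'}K_1(y,\tau)K_2(y,\tau')\,dy\Big)d\tau\,d\tau'.
\end{equation}
Integration by parts in $s$ and $y'$ gives the factor $\la\tau+\tau'-\sigma\ra^{-N}\la\eta'\ra^{-N}$ at no cost. With $T=\la\tau\ra+\la\tau'\ra$, each integration by parts in $z$ gives a factor $T^{1/3}/\sigma$, since $\beta$ stays away from $0$. So the region $T\le\sigma^2$ contributes $O(\sigma^{-\infty})$. The same holds for the region $T\ge\sigma^2$, $|\tau+\tau'|\ge|\tau|/2$, where $|\tau+\tau'-\sigma|\ge cT$ for large $\sigma$.

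In the remaining region, $|\tau|$ and $|\tau'|$ are comparable and at least $c\sigma^2$. There
\[
\int|\p_z^j(K_1K_2)|\,dz\le C_j|\tau|^{\mu+\frac j3}\int\la|\tau|^{\frac13}z\ra^{2-j}dz\le C_j|\tau|^{\mu+\frac{j-1}3},\qquad j\ge4.
\]
The same holds after differentiating in $s$ and $y'$. After integration in $\tau'$, we are left with $\la\eta'\ra^{-N}\int|\tau|^{\mu-1/3}(|\tau|^{1/3}/\sigma)^j\,d\tau$, where $j\ge4$ may depend on $\tau$. Take $j=4$ for $|\tau|\ge\sigma^3$ and $j$ large for $|\tau|\le\sigma^3$. Both parts are $O(\sigma^{3\mu+2})$.
\end{proof}

\begin{prop}\label{pressure}
Let $B_\eta$ be as in Proposition \ref{normal}, for any $V$. Let $g^0$ be the normal derivative in \eqref{lin} for the potential $0$, and put $\cJ(\eta)=\int e^{-iy\cdot\eta}(B_\eta g^0)g^0\,dy$. Then $\cJ(\eta)=O(\sigma^{-6m-6}\la\eta'\ra^{-N})$ for every $N$, and
\begin{equation}\label{asymp}
\cJ(\eta)=\frac{\mathfrak c(\eta)}{2\pi}\int_\R|\hat F(\tau)|^2\,\hat G(\beta\sigma|\tau|^{-\frac13})\,\frac{d\tau}{|\tau|}+O(\sigma^{-6m-7}),
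\end{equation}
where $\mathfrak c(\eta)=\int_\Gamma e^{-iy'\cdot\eta'}c(y,\eta)|b_{00}|^2\,dy'$.
\end{prop}
\begin{proof}
Let $B\in\Psi^{-2}$ have full symbol $B(y,\xi)$, and let $K\in\cK^\mu$. Then $B[K]=[K_B]$, with $K_B=B(y,\tau\,ds+D_y)K$. In the Taylor expansion
\[
K_B\sim\sum_\iota\frac1{\iota!}\,\p_\xi^\iota B(y,\tau\,ds)\,D_y^\iota K,
\]
the term with index $\iota$ lies in $\cK^{\mu-2-2|\iota|/3}$. The remainders decay to any prescribed order in $\tau$, with any prescribed number of derivatives, if enough terms are taken. So $K_B\in\cK^{\mu-2}$, and modulo $\cK^{\mu-8/3}$ it is the product of $K$ and the principal symbol.

By \eqref{current}, Lemma \ref{product} applies to $\cJ$ with $\mu=-2m-\frac83$. This gives the first estimate. Lowering $\mu$ by $\frac13$ gains a factor $\sigma^{-1}$. So, up to $O(\sigma^{-6m-7})$, $\cJ$ is given by \eqref{double} with
\[
K_1=\tfrac1{2\pi}\tau^{-2}c\,\hat FK^0,\qquad K_2=\tfrac1{2\pi}\chi_1\hat FK^0,
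\]
where $\chi_1=1$ on the support of $c$. We restrict to the last region in the proof of Lemma \ref{product} and make two replacements.

First, $\p_\tau K_2$ has order one less than $K_2$, and $|\tau+\tau'|\le\sigma+|\tau+\tau'-\sigma|$. So replacing $K_2(y,\tau')$ by $K_2(y,-\tau)$ gives an error $O(\sigma\cdot\sigma^{-3}\cdot\sigma^{-6m-6})$. The integration in $\tau'$ can then be extended to $\R$, and together with the integration in $s$ it evaluates the amplitude at $s=0$. We obtain
\[
\frac1{2\pi}\int_{|\tau|\ge c\sigma^2}|\hat F(\tau)|^2|\tau|^{-\frac23}\iint e^{-i\beta\sigma z-iy'\cdot\eta'}c_1(z,y')\,G(|\tau|^{\frac13}z)\,dz\,dy'\,d\tau,
\]
where $c_1=c|b_{00}|^2$ at $s=0$.

Second, we replace $c_1(z,y')$ by $c_1(0,y')$, interpreting the integral over $z\in\R$ by integration by parts. For $j\ge5$,
\[
\int_\R\big|\p_z^j\big((c_1(z,y')-c_1(0,y'))G(|\tau|^{\frac13}z)\big)\big|\,dz\le C_j|\tau|^{\frac{j-2}3}.
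\]
This is better by $|\tau|^{-1/3}$ than the bound used in Lemma \ref{product}, so the error is $O(\sigma^{-6m-7})$. The integral in $z$ is now $|\tau|^{-1/3}\hat G(\beta\sigma|\tau|^{-1/3})$. By Lemma \ref{fock}(1), the range $|\tau|\le c\sigma^2$ can be restored at a cost $O(\sigma^{-\infty})$.
\end{proof}

If $a(p_0)\ne0$ and $\supp\chi$ is small, then \eqref{symbol} and the non-vanishing of $b_{00}$ give
\begin{equation}\label{lower}
|\mathfrak c(\eta)|\ge c>0\qquad\text{for }\eta\in\cC,\ |\eta'|\le1.
\end{equation}
We can now determine the strength of the conic wave.

\begin{theorem}\label{main}
Let $a\in C_0^\infty(M)$ be real and $F\in\cI^m$. Let $v$ solve \eqref{lin} with $V=0$, and put $w=Q(av^2)$. Let $p_1=p_0+l_1(1,\theta)\in S_+$.
\begin{enumerate}
\item For every $\alpha<6m+7$, $w$ is microlocally in $H^\alpha$ at $(p_1,\pm(dt-\theta\cdot dx))$.
\item If $F$ is classical, $m\notin\mathcal E$ and $a(p_0)\ne0$, then $w$ is not microlocally in $H^{6m+7}$ at these covectors. In particular, $S_+^a\subset\operatorname{sing\,supp}w$.
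\end{enumerate}
\end{theorem}
\begin{proof}
Since $w$ is real, it suffices to treat the plus sign. By Lemma \ref{wf}, $\Box w$ is smooth near $p_1$, so Lemma \ref{test}(4) applies. By \eqref{pairing} and \eqref{boundary},
\[
\cT w(\eta)=-i\sigma^{-1}\cJ(\eta)+O(\sigma^{-N}).
\]
Also $d\eta=\sigma\,d\sigma\,d\beta\,d\eta'$.

(1). By Proposition \ref{pressure}, $\|\sigma^{\alpha-1}\cT w\|_{L^2(\cC)}^2$ is at most a constant times $\int_1^\infty\sigma^{2\alpha-12m-15}\,d\sigma$, if $N$ is large. This is finite for $\alpha<6m+7$.

(2). Insert \eqref{classical} in \eqref{asymp} and substitute $\zeta=|\beta|\sigma|\tau|^{-1/3}$. We find
\[
\cT w(\eta)=-\frac{3i}\pi\,c_F\,\mathfrak c(\eta)\,\mathcal M(6m+5)\,|\beta|^{-6m-6}\sigma^{-6m-7}+O(\sigma^{-6m-8}).
\]
By \eqref{lower}, $|\cT w|\ge c\,\sigma^{-6m-7}$ for $|\eta'|\le1$ and large $\sigma$. So the norm above is infinite for $\alpha=6m+7$, however small $\supp\chi$ and $\cC$ are.
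\end{proof}

\section{Solutions of finite amplitude}\label{finite}
A singularity of one coefficient in \eqref{expansion} could in principle be cancelled by the remainder, which is only controlled in a much weaker norm. We rule this out in two ways. Both are forms of the classical principle of condensation of singularities.

\begin{theorem}\label{analytic}
Let $f=au^2+O(u^3)$ be analytic, and let $F\in\cI^m$ be classical with $m\notin\mathcal E$. There are $\eps_0>0$ and a polar set $E\subset\mathbb C$ such that
\[
S_+^a\subset\operatorname{sing\,supp}u_{\eps F}\qquad\text{for all }\eps\in(-\eps_0,\eps_0)\setminus E.
\]
In particular, the exceptional amplitudes form a set of Hausdorff dimension zero.
\end{theorem}
\begin{proof}
Take $\eps_0$ from Proposition \ref{wp}. Let $\varphi$ be a test function in the interior of $M$ that is nonzero at some point of $S_+^a$. With $\Delta_j$ the Littlewood--Paley projections, put
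\[
h_j(\eps)=j^{-1}\log\|\Delta_j(\varphi u_{\eps F})\|_{L^2},\qquad h=\limsup_{j\to\infty}h_j.
\]
The $h_j$ are subharmonic on the disc $|\eps|<\eps_0$, or identically $-\infty$, and they are locally uniformly bounded above. The function $\varphi u_{\eps F}$ is smooth exactly when $h(\eps)=-\infty$.

By \cite[Theorem 3.4.3]{Ra}, the upper regularization $h^*$ is subharmonic or identically $-\infty$, and it equals $h$ outside a polar set. Suppose that $\{h=-\infty\}$ is not polar. Then $h^*\equiv-\infty$, and Hartogs' lemma shows that $h_j\to-\infty$ uniformly on compact sets. By Cauchy's formula and \eqref{expansion}, $\|\Delta_j(\varphi w)\|_{L^2}=O(2^{-Nj})$ for every $N$. This contradicts Theorem \ref{main}(2).

Let $E$ be the union of the sets $\{h=-\infty\}$ over countably many $\varphi$ whose supports contain a neighborhood base of every point of $S_+^a$. This is a polar set with the required property.
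\end{proof}

For example, the theorem applies to $f=a(t,x)u^2$ with $a=1$ on an arbitrarily large compact set, and to the piecewise smooth wave $(t-x\cdot\omega)_+^m$ for every large integer $m$.

We next allow an arbitrary smooth nonlinearity and drop the smallness of the amplitude. Let $\cI_0^m$ be the closure of $C_0^\infty((0,1))$ in $\cI^m$. It is a Fr\'echet space of conormal profiles, and $\mathcal U\cap\cI^m_0$ is a nonempty open subset of it.

\begin{theorem}\label{generic}
Let $f$ be as in \eqref{eq}, and let $m\ge n+3$ be arbitrary. For every $F$ in a residual subset of $\mathcal U\cap\cI_0^m$ and every $\alpha>6m+7$, the solution $u_F$ is not in $H^\alpha$ in any neighborhood of any point of $S_+^a$.
\end{theorem}
\begin{proof}
Fix $p_1\in S_+^a$, a small ball $U_1$ around it, $\alpha>6m+7$ and $A>0$. The set
\[
\mathcal B=\{F\in\mathcal U\cap\cI_0^m:\|u_F\|_{H^\alpha(U_1)}\le A\}
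\]
is relatively closed. Countably many choices of $p_1,U_1,\alpha,A$ suffice, so we only have to show that $\mathcal B$ has empty interior. Suppose that it does not. Then it has an interior point $F_0\in C_0^\infty((0,1))$, and $u_{F_0}$ is smooth. Put
\[
V=-\p_uf(\cdot,u_{F_0}),\qquad\tilde a=\tfrac12\p_u^2f(\cdot,u_{F_0}).
\]
The boundary condition gives $\tilde a(p_0)=a(p_0)\ne0$. We use Section \ref{response} with this potential and with the coefficient $\tilde a$.

\emph{Step 1: a concentrated perturbation.} Take a real $0\ne\varphi\in C_0^\infty((0,1))$. For $\lambda\ge1$ and $j=0,1,2$, put
\[
H_j(s)=\lambda^{-m-j}\varphi^{(2-j)}(\lambda s),\qquad H=H_0=H_1'=H_2''.
\]
The family $H$ is bounded in $\cI^m_0$. After multiplying $\varphi$ by a small constant, we have $F_0\pm H\in\mathcal B$ for all $\lambda$. Let $v$, $g$ and $w$ be as in Section \ref{response}, for the profile $H$. Taylor's formula and Proposition \ref{wp} give
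\begin{equation}\label{difference}
2w=u_{F_0+H}+u_{F_0-H}-2u_{F_0}+O(\lambda^{-2m-2})\quad\text{in }H^k(U_1),
\end{equation}
because $\|H\|_{H^k}^4\le C\lambda^{4k-4m-2}$ and $m\ge2k$. For a small $\delta>0$, let
\[
\cC_\lambda=\{\eta\in\cC:\delta\lambda^{\frac13}\le\sigma\le2\delta\lambda^{\frac13},\ |\eta'|\le1\}.
\]
By \eqref{difference}, \eqref{pairing} and Lemma \ref{test}(3), for fixed $\delta$ and $\lambda\to\infty$,
\begin{equation}\label{upper}
\|I\|_{L^2(\cC_\lambda)}\le C_\delta\big(\lambda^{\frac{1-\alpha}3}+\lambda^{\frac{1-k}3}\lambda^{-2m-2}\big)=o(\lambda^{-2m-2}).
\end{equation}

\emph{Step 2: the effect of the potential.} Let $v_j$ solve \eqref{lin} with potential $0$ and profile $H_j$, and put $g^0=\p_\nu v_0$. Then $v_0=\p_tv_1=\p_t^2v_2$. All norms in this step are local. The linear theory gives
\[
\|v_j\|_{H^1}+\|\p_\nu v_j\|_{L^2}\le C\lambda^{\frac12-m-j}.
\]
Hence
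\[
\|v_1\|_{L^2}+\|g^0\|_{H^{-2}}\le C\lambda^{-m-\frac32},\qquad\|g^0\|_{H^{-1}}\le C\lambda^{-m-\frac12}.
\]
Solve $Pv'=-Vv_1$ and $Pv''=(\p_tV)(v_1+v')$, with zero boundary values and zero data in the past. Then $v=v_0+\p_tv'+v''$, as one checks by applying $P$. Therefore $g^1=g-g^0$ satisfies $\|g^1\|_{H^{-1}}\le C\lambda^{-m-3/2}$.

Put $\|h\|_*=\|h\|_{H^{-1}}+\sigma^2\|h\|_{H^{-2}}$. Splitting the frequencies at $2|\eta|$ shows that
\[
\|e^{-iy\cdot\eta}h\|_{H^{-1}}+\|e^{-iy\cdot\eta}B_\eta h\|_{H^1}\le C\|h\|_*.
\]
On $\cC_\lambda$ we have $\sigma^2\le\lambda$, so $\|g^0\|_*+\|g^1\|_*\le C\lambda^{-m-1/2}$. In the integral in \eqref{boundary}, each of the three terms containing $g^1$ is thus at most $C\lambda^{-m-1/2}\|g^1\|_{H^{-1}}$. We conclude that
\begin{equation}\label{potential}
|\sigma I(\eta)+i\cJ(\eta)|\le C\lambda^{-2m-2}+C\sigma^{1-N}\quad\text{on }\cC_\lambda,
\end{equation}
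where $C$ does not depend on $\delta$ or $\lambda$.

\emph{Step 3: the lower bound.} Put $\varkappa=\beta\sigma\lambda^{-1/3}$, which is of size $\delta$. For the profile $H$, the integral in \eqref{asymp} equals
\[
\lambda^{-2m-2}\int|\widehat{\varphi''}(\tau)|^2\,\hat G(\varkappa|\tau|^{-\frac13})\,\frac{d\tau}{|\tau|}.
\]
By Lemma \ref{fock}(1) and dominated convergence, the last integral is asymptotic to a nonzero multiple of $\varkappa^{-3}$ as $\varkappa\to0$. Combining \eqref{asymp}, \eqref{lower} and \eqref{potential}, with $N\ge6m+8$, we get
\[
\sigma|I(\eta)|\ge(c\,\delta^{-3}-C)\lambda^{-2m-2}-C\sigma^{-6m-7}\quad\text{on }\cC_\lambda.
\]
Fix $\delta$ so small that $c\,\delta^{-3}>C$. The last term is then $o(\lambda^{-2m-2})$. The measure of $\cC_\lambda$ is comparable to $\sigma^2$. Hence $\|I\|_{L^2(\cC_\lambda)}\ge c\lambda^{-2m-2}$ for large $\lambda$, which contradicts \eqref{upper}.
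\end{proof}

\section{An inverse problem}\label{inverse}
Each ray of the half-cone carries the value of the nonlinear coefficient at the point where the ray starts. This value can be observed at any distance from the obstacle, in a region where the linear wave is smooth.

\begin{cor}
Let $f^{(i)}=a^{(i)}u^2+O(u^3)$, $i=1,2$, be smooth nonlinearities as in \eqref{eq}, and let $F\in\cI^m$ be classical with $m\notin\mathcal E$. Suppose that the two solutions with profile $\eps F$ agree in a fixed neighborhood of a point $p_0+l(1,\theta)\in S_+$, for all small $\eps$. Then $a^{(1)}(p_0)=a^{(2)}(p_0)$.
\end{cor}
\begin{proof}
By \eqref{expansion}, $Q((a^{(1)}-a^{(2)})v^2)$ vanishes in that neighborhood. Apply Theorem \ref{main}(2) to the coefficient $a^{(1)}-a^{(2)}$.
\end{proof}

\end{document}
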